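\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tsd}{\operatorname{t.s.d}}

\begin{document}

\title{An elementary proof for the socle degrees of Frobenius powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a graded hypersurface ring of dimension $n$ and degree $d$ which attains the minimal Hilbert-Kunz function. A theorem of J.~Li asserts that the socle of $R/\m^{[q]}$ lies entirely in the top degree. We prove this when $(n+1)(q-1)+d$ is even, by a short argument with monomials. When this number is odd the assertion is false in general, as we show by examples. The same argument then confines the socle to the two highest degrees and bounds its lower part sharply. We also compute the length of the top part.
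\end{abstract}

\maketitle

\section{Introduction}

The following notation is fixed for the whole note. Let $k$ be a field of characteristic $p>0$ and $q$ a power of $p$. Let $S=k[x_0,\dots,x_n]$ with $n\ge1$, let $f\in S$ be a form of degree $d\ge1$, and let $R=S/fS$, with homogeneous maximal ideal $\m$. The Frobenius power $\m^{[q]}$ is generated by $x_0^q,\dots,x_n^q$. For a graded module $M$ of finite length we write $\lambda(M)$ for its length, $\soc M$ for the submodule killed by all the variables, and $\tsd(M)$ for its top socle degree, that is, the largest $i$ with $M_i\ne0$. The function $q\mapsto\lambda(R/\m^{[q]})$ is the Hilbert-Kunz function of $R$. Finally, put $\sigma=(n+1)(q-1)$.

Our subject is the position of the socle of $R/\m^{[q]}$ when the Hilbert-Kunz function is as small as $n$ and $d$ allow. Li's theorem \cite[Theorem 4.5]{Li} says that the whole socle is then in the top degree, and his calculation of the socle length rests on it. \emph{As stated, this theorem is false}: it fails for $f=xy(x-y)$ and for every smooth plane cubic in odd characteristic. It therefore cannot be proved in full. We prove it whenever $\sigma+d$ is even, and we prove a sharp substitute when $\sigma+d$ is odd. The parts of \cite{Li} on $F$-thresholds and Betti numbers do not depend on this theorem and are not discussed here.

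The role of parity is known. The closest earlier result is due to Miller, Rahmati and R.G.\ \cite[Theorem D]{MRR}, whose ``link-$q$-compressed'' condition is equivalent to minimality of the Hilbert-Kunz function at $q$. For $n\ge2$ and $q\ge(n+1+d)/(n-1)$ they obtain the same socle degrees as we do, and for $n=2$ the same dimension bound. Their proof uses inverse systems, resolutions of truncations of the Gorenstein ideal $(x_0^q,\dots,x_n^q):f$, and linkage. Related results on almost complete intersections are obtained in \cite{MM,MMN} from self-dual resolutions and mapping cones, and in \cite{DGH}, for quadrics, from long exact sequences of Tor. What we contribute is the proof. It uses only the monomial basis of $S/(x_0^q,\dots,x_n^q)$, needs no homological algebra, and puts no restriction on $n$ or $q$.

Section~\ref{degrees} contains the theorem, its proof and the counterexamples. In Section~\ref{length} we turn to the length of the socle. There the symmetry of a Hilbert function takes the place of the Stirling numbers and combinatorial identities of \cite[Section 5]{Li}.

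\section{Socle degrees of Frobenius powers}\label{degrees}

Following \cite{BC}, set
\[
\Theta=S/(x_0^q,\dots,x_n^q),\qquad \theta=\Theta/f\Theta=R/\m^{[q]},\qquad
m=m(q)=\Big\lfloor\frac{\sigma+d-1}{2}\Big\rfloor .
\]
Thus $\sigma+d=2m+\delta$, where $\delta=2$ if $\sigma+d$ is even and $\delta=1$ if it is odd. The next result explains the terminology; our proof does not use it.

\begin{theorem}[Buchweitz-Chen {\cite[Theorem 2]{BC}}]
Let $d\le\sigma$. Then $\tsd(\theta)\ge m$, and equality holds if and only if $\lambda(\theta)$ equals its lower bound $\sum_i\max\{\dim_k\Theta_i-\dim_k\Theta_{i-d},0\}$.
\end{theorem}

If $d>\sigma$, then $\theta=\Theta$ has a one-dimensional socle, and there is nothing to study.

\begin{definition}
The ring $R$ \emph{attains the minimal Hilbert-Kunz function at $q$} if $\tsd(\theta)=m$.
\end{definition}

We need one standard observation, which also underlies \cite[Lemma 1]{BC}. The monomials with all exponents less than $q$ form a basis of $\Theta$. Each of them has a nonzero product with exactly one basis monomial of complementary degree. Hence multiplication $\Theta_i\times\Theta_{\sigma-i}\to\Theta_\sigma\cong k$ is a perfect pairing, and $\soc\Theta=\Theta_\sigma$. Let $K=(0:_\Theta f)$. An element $g\in\Theta_{\sigma-i}$ is orthogonal to $f\Theta_{i-d}$ exactly when $fg=0$, so
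\begin{equation}\label{dual}
\dim_k K_{\sigma-i}=\dim_k\theta_i\qquad\text{for all }i\in\mathbb Z .
\end{equation}

\begin{theorem}\label{main}
Suppose that $R$ attains the minimal Hilbert-Kunz function at $q$.
\begin{itemize}
\item[(1)] If $\sigma+d$ is even, then $\soc\theta=\theta_m$.
\item[(2)] If $\sigma+d$ is odd, then $\soc\theta$ lies in degrees $m-1$ and $m$, and
\[
\dim_k(\soc\theta)_{m-1}\le\binom{n+1}{2}\dim_k\theta_m .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $e<m$, and let $r\in\Theta_e$ represent an element of $\soc\theta$. Write $x_jr=fa_j$ with $a_j\in\Theta_{e+1-d}$. Since $fx_ia_j=x_ix_jr=fx_ja_i$, the elements
\[
c_{ij}=x_ia_j-x_ja_i
\]
belong to $K_{e+2-d}$. We claim that \emph{if all $c_{ij}$ vanish, then $r\in f\Theta$}.

Indeed, we then have $x_ix_j^{q-1}a_j=x_j^qa_i=0$ for all $i$, so $x_j^{q-1}a_j\in\soc\Theta$. Its degree is less than $\sigma$, because $q-1\le\sigma/2$ and $e+1-d\le m-d<\sigma/2$. So it is zero, which means that every monomial of $a_j$ is divisible by $x_j$. Define $b\in\Theta_{e-d}$ by giving each basis monomial $\mu$ the coefficient that $x_j\mu$ has in $a_j$, for any $j$ with $x_j\mu\ne0$. Such a $j$ exists since $e<m\le\sigma$. The choice does not matter: if $i$ is a second such index, then $x_ix_j\mu\ne0$, and we compare its coefficients in $x_ia_j=x_ja_i$. Thus $a_j=x_jb$ for all $j$. It follows that $r-fb\in\soc\Theta$, and $e<\sigma$ gives $r=fb$. This proves the claim.

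By \eqref{dual}, the space $K_{e+2-d}$ has the same dimension as $\theta_{2m+\delta-2-e}$, which is zero when $e<m+\delta-2$. By the claim, $\theta$ has no socle in these degrees. This proves (1) and the first part of (2). If $\delta=1$ and $e=m-1$, then $\dim_kK_{e+2-d}=\dim_k\theta_m$. Choose $r$ and the $a_j$ for each member of a basis of $(\soc\theta)_e$, and extend linearly. By the claim, the tuple $(c_{ij})_{i<j}$ embeds $(\soc\theta)_e$ in a sum of $\binom{n+1}{2}$ copies of $K_{e+2-d}$.
\end{proof}

The proof works unchanged for any field $k$ and any positive integer $q$. The next two examples show that the parity assumption in (1) cannot be removed.

\begin{example}\label{lines}
Let $R=k[x,y]/(xy(x-y))$, with $p$ arbitrary and $q\ge2$. Here $m=q$ and $\sigma+d=2q+1$. For $j\ge2$, all monomials of degree $j$ divisible by $xy$ are equal in $R$, and $x^j,\,xy^{j-1},\,y^j$ is a basis of $R_j$. Hence $\theta_q$ is one-dimensional and $\theta_{q+1}=0$. So $R$ attains the minimal Hilbert-Kunz function at every such $q$. For $q\ge3$, however,
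\[
r=x^{q-1}-xy^{q-2}+y^{q-1}
\]
is nonzero in $\theta_{q-1}=R_{q-1}$, and $xr=x^q$ and $yr=y^q$ in $R$. Thus $r$ is a socle element of $\theta$ of degree $m-1$. This contradicts \cite[Theorem 4.5]{Li}, and it shows that equality can hold in Theorem~\ref{main}(2).
\end{example}

\begin{example}
Let $p$ be odd and let $f$ define a smooth plane cubic. By \cite[Theorem 4]{BC}, $\tsd(\theta)=m=(3q-1)/2$ for all $q=p,p^2,\dots$. Take $q\ge5$. Then $K_{m-3}=0$ by \eqref{dual}, so
\[
\dim_k\theta_m=\dim_k\Theta_m-\dim_k\Theta_{m-3}=3m-9(m-q)=3 .
\]
The ideal $J=(x_0^q,x_1^q,x_2^q):f$ of $S$ is Gorenstein of height three, because $S/J\cong f\Theta$ has a one-dimensional socle. By \eqref{dual}, $K$ starts in degree $\sigma-m=(3q-5)/2\ge q$. Hence $x_0^q,x_1^q,x_2^q$ are part of a minimal generating set of $J$. The pairing above makes $K$ the $k$-dual of $\theta$, so $K$ has $\lambda(\soc\theta)$ minimal generators, and $J$ has $3+\lambda(\soc\theta)$. A Gorenstein ideal of height three in $S$ has an odd number of minimal generators \cite{W,BE}. Therefore $\lambda(\soc\theta)$ is even, and $\soc\theta\ne\theta_m$.
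\end{example}

\begin{remark}
Passing from $r$ to $(a_0,\dots,a_n)$ and then dividing by the variables is Li's idea. He carries it out with the snake lemma and a separate computation of the socle of a cokernel \cite[Lemma 4.6]{Li}. The relations $c_{ij}=0$, which are the usual Koszul cycle conditions, let us write down $b$ at once instead.

The gap in \cite{Li} is the assertion that the connecting map carries $(\soc\theta)_{i-1}$ into the socle of that cokernel. This needs $f\colon\Theta_{i+1-d}\to\Theta_{i+1}$ to be injective. For $i=m$, the kernel of this map has dimension $\dim_k\theta_{m+\delta-1}$ by \eqref{dual}, and so it is nonzero exactly when $\sigma+d$ is odd.
\end{remark}

\section{Length of the socle of Frobenius powers}\label{length}

The Hilbert series of $\Theta$ is $(1-t^q)^{n+1}/(1-t)^{n+1}$, so its Hilbert function is
\begin{equation}\label{hilb}
h(j)=\sum_{0\le i\le j/q}(-1)^i\binom{n+1}{i}\binom{j-iq+n}{n}.
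\end{equation}
For $n\ge2$, put $w_i=\frac{n+1}{2}-i$ and
\[
\gamma_n=-\frac{1}{2\,(n-2)!}\sum_{0\le i\le n/2}(-1)^i\binom{n+1}{i}w_i^{\,n-2}.
\]
For instance, $\gamma_2=\gamma_3=1$.

\begin{cor}\label{formula}
Suppose that $R$ attains the minimal Hilbert-Kunz function at $q$, and let $\ell(q)=h(m)-h(m-d)$. If $\sigma+d$ is even, then $\lambda(\soc\theta)=\ell(q)$. If $\sigma+d$ is odd, then
\[
\ell(q)\le\lambda(\soc\theta)\le\Big(1+\binom{n+1}{2}\Big)\ell(q).
\]
For fixed $n\ge2$ and $d$, we have
\[
\ell(q)=\delta\,d\,\gamma_n\,q^{n-2}+O(q^{n-3}).
\]
\end{cor}

\begin{proof}
By \eqref{dual}, $\dim_kK_{m-d}=\dim_k\theta_{m+\delta}=0$. So $\dim_k\theta_m=\ell(q)$, and the first two statements follow from Theorem~\ref{main}.

For the last statement, let $P(t)=\binom{t+(n-1)/2}{n}$, a polynomial with leading term $t^n/n!$. Let $u$ be bounded with $\sigma/2+u\in\mathbb Z$. For large $q$, formula \eqref{hilb} reads
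\[
h(\sigma/2+u)=\sum_{0\le i\le n/2}(-1)^i\binom{n+1}{i}P(w_iq+u)+O(q^{n-3}).
\]
The error is the term with $w_i=0$, which is bounded and can occur only for odd $n\ge3$. Since $h(\sigma/2+u)=h(\sigma/2-u)$, we may average over $\pm u$. Taylor's formula gives
\[
\tfrac12\big(P(t+u)+P(t-u)\big)=P(t)+\frac{u^2\,t^{n-2}}{2\,(n-2)!}+O(t^{n-3}).
\]
Hence
\[
h(\sigma/2+u)=A(q)-u^2\gamma_nq^{n-2}+O(q^{n-3}),
\]
with $A(q)$ independent of $u$. The degrees $m$ and $m-d$ correspond to $u=(d-\delta)/2$ and $u=-(d+\delta)/2$. The second square exceeds the first by $\delta d$, and the result follows.
\end{proof}

\begin{remark}
For odd $n$, the constant $\delta d\gamma_n$ is the one in \cite[Corollary 4.7]{Li}. For even $n$ it corrects the expression printed there, which is negative when $n=2$.

The quadric $xy-zw$ and Cayley's cubic $xyz+xyw+xzw+yzw$ attain the minimal Hilbert-Kunz function \cite{BC}. For the quadric, $\sigma+d$ is even, and we recover Li's value $\lambda(\soc\theta)=4q-3$. For Cayley's cubic, $\sigma+d$ is odd, and the value $3q-3$ given in \cite{Li} is $\ell(q)$. Theorem~\ref{main} does not decide whether this ring also has socle in degree $m-1$. More generally, we do not classify the rings with $\sigma+d$ odd for which $\soc\theta=\theta_m$.
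\end{remark}

\end{document}
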